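# A short proof that the class functions of non-Kac free quantum groups are not maximal abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Wasilewski proved that the von Neumann algebra generated by the characters of a non-Kac free orthogonal quantum group, or quantum automorphism group, is not maximal abelian. We give a short proof from the orthogonality relations. Two explicit vectors show that the inclusion is quasi-split. Averaging one projection then shows that it is not maximal abelian. The proof uses no nuclear maps, type classification, factoriality or scaling automorphisms. It also gives both of their general theorems under weaker hypotheses.

## 1. Introduction

Let $\mathbb G$ be a compact quantum group and let $M=L^\infty(\mathbb G)$ act on $H=L^2(\mathbb G)$. The *algebra of class functions* is
$$\mathscr C=\{\chi_\alpha:\alpha\in\operatorname{Irr}\mathbb G\}''\subseteq M .$$
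The inclusion $\mathscr C\subseteq M$ is *quasi-split* if multiplication, defined on the algebraic tensor product $\mathscr C\odot M'$, extends to a normal $*$-homomorphism of $\mathscr C\bar\otimes M'$ onto $\mathscr C\vee M'$. For a nonzero finite-dimensional unitary representation $w$, put
$$r(w)=\frac{\dim w}{\dim_q w}.$$

### Previous results

For the Kac-type quantum groups $O_N^+$, $N\ge3$, Freslon and Vergnioux [FV] showed that $\mathscr C$ is a maximal abelian subalgebra (MASA). The main theorem of Krajczok and Wasilewski [KW, Corollary 4.11] says that for non-Kac $O_F^+$ and non-Kac quantum automorphism groups, the inclusion is quasi-split and $\mathscr C$ is not a MASA. They deduce this from two general theorems.

* **[KW, Theorem 2.7].** If $\sum_\alpha r(\alpha)^{1/2}<\infty$, the inclusion is quasi-split. The proof shows that a modular embedding is nuclear. It then applies results of Buchholz–D'Antoni–Longo [BDL] and Fidaleo [F] on extendable completely positive maps, as combined by Bikram and Mukherjee [BM, Proposition 3.7].
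* **[KW, Theorem 3.4].** If $\mathbb G$ is nontrivial, the inclusion is quasi-split, and $r(\alpha)<1$ for every nontrivial irreducible $\alpha$, then $\mathscr C$ is not a MASA. The proof uses the fact that an algebra with a quasi-split MASA is a direct sum of type I factors [BM, Remark 3.10]. It then proves that $M$ would be a factor, and obtains a contradiction from inner scaling automorphisms.

The only other route I know replaces the last two steps by a later theorem of Krajczok and Sołtan [KS, Theorem 6.1]: $M$ has no direct summand $B(K)$ with $\dim K=\infty$ (compare [KW, Remark 3.5]). That route still needs the nuclearity criterion and the type I structure theorem.

### What is new

We give a direct proof of the following theorem. Parts (a) and (b) are the main theorem of [KW].

**Theorem 1.** *In each of the following cases, $\mathscr C\subseteq M$ is quasi-split and $\mathscr C'\cap M\not\subseteq\mathscr C$. In particular, $\mathscr C$ is not a MASA.*

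* **(a)** *$\mathbb G=O_F^+$ is not of Kac type, where $F\in GL_N(\mathbb C)$, $N\geq2$ and $F\bar F\in\mathbb R1$.*
* **(b)** *$\mathbb G=\mathbb G_{\rm Aut}(D,\psi)$ is not of Kac type, where $\psi$ is a $\delta$-form on a finite-dimensional $C^*$-algebra $D$.*
* **(c)** *$\operatorname{Irr}\mathbb G=\{\alpha_0,\alpha_1,\dots\}$ with $\alpha_0$ trivial and $r(\alpha_1)<1$, and for every $k$ the irreducible summands of $\alpha_1\otimes\alpha_k$ are among $\alpha_0,\dots,\alpha_{k+1}$.*
* **(d)** *$\mathbb G=U_F^+$ and its fundamental representation $u$ satisfies $r(u)<1/2$.*

Part (c) contains the whole class treated in [KW, §4.3], without the assumptions of self-conjugacy and bounded multiplicity made there. Part (d) extends [KW, Corollary 4.16] to more matrices $F$.

Theorem 1 follows from stronger forms of the two general theorems.

**Theorem 2.** *If $\sum_{\alpha\in\operatorname{Irr}\mathbb G}r(\alpha)<\infty$, then $\mathscr C\subseteq M$ is quasi-split.*

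**Theorem 3.** *If $\mathbb G$ is not of Kac type and $\mathscr C\subseteq M$ is quasi-split, then $\mathscr C'\cap M\not\subseteq\mathscr C$.*

Since $r\le1$, Theorem 2 implies [KW, Theorem 2.7]. Theorem 3 needs only one irreducible with $r(\alpha)<1$, and it treats abelian and nonabelian $\mathscr C$ alike.

The idea of using quasi-splitness to rule out maximality comes from [BM] and [KW], and the use of the ratio $r$ comes from [KW]. No result of those papers is used in our proofs. We do not discuss the separate bicrossed product example in [KW].

## 2. Standard facts and one formula

Inner products are linear in the second variable. Let $\Omega\in H$ be the cyclic and separating vector of the Haar state $h$, with modular conjugation $J$ and modular operator $\nabla$.

From von Neumann algebra theory we use Tomita's theorem $JMJ=M'$, Kaplansky's density theorem and the GNS construction. We also use that a normal $*$-homomorphism has a von Neumann algebra as its range, and that its kernel is cut out by a central projection.

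The following facts about compact quantum groups are in [NT, Chapters 1 and 2]. Each finite-dimensional unitary representation $w$ has a positive invertible matrix $\rho_w$ with
$$d_w:=\dim_qw=\operatorname{Tr}\rho_w=\operatorname{Tr}\rho_w^{-1}=d_{\bar w}.$$
The assignment $w\mapsto\rho_w$ respects direct sums and tensor products. Since $2d_w=\operatorname{Tr}(\rho_w+\rho_w^{-1})$, we have $r(w)\le1$, with equality exactly when $\rho_w=1$. The quantum group is of Kac type exactly when every $\rho_w$ equals $1$.

For $\alpha\in\operatorname{Irr}\mathbb G$, choose a unitary representative $u^\alpha=(u^\alpha_{ij})$ for which $\rho_\alpha$ is diagonal, with entries $\rho_{\alpha,i}$. The $u^\alpha_{ij}$ span a $\sigma$-weakly dense $*$-subalgebra $\operatorname{Pol}\mathbb G$ of $M$. They satisfy the orthogonality relations
$$
h\big(u^{\beta*}_{kl}u^\alpha_{ij}\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}\frac{\rho_{\alpha,i}^{-1}}{d_\alpha},
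\qquad
h\big(u^\alpha_{ij}u^{\beta*}_{kl}\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}\frac{\rho_{\alpha,j}}{d_\alpha}.
\tag{1}
$$
Comparing the two relations gives the usual modular formulas
$$
h(u^\alpha_{ij}x)=\rho_{\alpha,i}\rho_{\alpha,j}\,h(xu^\alpha_{ij})\quad(x\in M),
\qquad
\nabla u^\alpha_{ij}\Omega=\rho_{\alpha,i}\rho_{\alpha,j}\,u^\alpha_{ij}\Omega .
\tag{2}
$$
The characters $\chi_\alpha=\sum_iu^\alpha_{ii}$ span a $\sigma$-weakly dense unital $*$-subalgebra of $\mathscr C$. By (1), each of the families $(\chi_\alpha\Omega)$ and $(\chi_\alpha^*\Omega)$ is orthonormal.

It is convenient to let the class functions act on the right. Put
$$\mathcal B=J\mathscr CJ\subseteq M',\qquad b_\alpha=J\chi_\alpha J .$$
Conjugating by $J$ shows that $\mathscr C\subseteq M$ is quasi-split if and only if
$$m:M\odot\mathcal B\to B(H),\qquad m(x\otimes b)=xb,$$
extends to a normal $*$-homomorphism of $M\bar\otimes\mathcal B$ onto $M\vee\mathcal B$.

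Both $(b_\alpha\Omega)$ and $(b_\alpha^*\Omega)$ are orthonormal bases of $\overline{\mathcal B\Omega}$. By (2),
$$b_\beta^*\Omega=J\chi_\beta^*\Omega=\nabla^{1/2}\chi_\beta\Omega=\sum_k\rho_{\beta,k}\,u^\beta_{kk}\Omega .$$
Together with (1), this gives the formula on which both proofs rest:
$$
\langle b_\beta^*\Omega,\,u^\alpha_{ij}\Omega\rangle=\frac{\delta_{\alpha\beta}\,\delta_{ij}}{d_\alpha}.
\tag{3}
$$

## 3. Proof of Theorem 2

Define two vectors in $H\otimes H$:
$$
\xi=\sum_{\alpha,\,i:\ \rho_{\alpha,i}\le1}\rho_{\alpha,i}\;u^\alpha_{ii}\Omega\otimes b_\alpha\Omega,
\qquad
\zeta=\sum_{\alpha,\,i:\ \rho_{\alpha,i}>1}\rho_{\alpha,i}^{-1}\;u^{\alpha*}_{ii}\Omega\otimes b_\alpha^*\Omega .
$$
By (1), the terms of each sum are mutually orthogonal, and the term indexed by $(\alpha,i)$ has squared norm
$$\min(\rho_{\alpha,i},\rho_{\alpha,i}^{-1})/d_\alpha\le1/d_\alpha .$$
Both sums therefore converge, with $\|\xi\|^2+\|\zeta\|^2\le\sum_\alpha r(\alpha)$. Hence
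$$\omega(T)=\langle\xi,T(\Omega\otimes\Omega)\rangle+\langle\Omega\otimes\Omega,T\zeta\rangle$$
is a normal functional on $M\bar\otimes\mathcal B$.

Take $T=u^\alpha_{ij}\otimes b_\beta$. If $\rho_{\alpha,i}\le1$, then by (1) the first term of $\omega(T)$ is $\delta_{\alpha\beta}\delta_{ij}/d_\alpha$ and the second is zero. If $\rho_{\alpha,i}>1$, the two values are exchanged. In both cases (3) gives $\omega(T)=\langle\Omega,u^\alpha_{ij}b_\beta\Omega\rangle$. By linearity and normality in each tensor factor separately,
$$\omega(T)=\langle\Omega,m(T)\Omega\rangle\qquad(T\in M\odot\mathcal B).\tag{4}$$

The rest is the standard GNS uniqueness argument. By (4), $\omega(T^*T)=\|m(T)\Omega\|^2$ for $T\in M\odot\mathcal B$, so $\omega$ is a state by Kaplansky's theorem. Its GNS representation $(\pi,K,\kappa)$ is normal, so $\pi(M\odot\mathcal B)\kappa$ is dense in $K$. Since $\Omega$ is cyclic for $M$, the map $\pi(T)\kappa\mapsto m(T)\Omega$ extends to a unitary $V:K\to H$. Then $V\pi(\cdot)V^*$ is a normal extension of $m$, and its range is $M\vee\mathcal B$. ∎

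## 4. Proof of Theorem 3

Let $e\in\mathcal B'$ be the projection onto $\overline{\mathcal B\Omega}$. For $\alpha\in\operatorname{Irr}\mathbb G$, define
$$
\Phi_\alpha(T)=\sum_j\frac{\rho_{\alpha,j}}{d_\alpha}\sum_iu^{\alpha*}_{ij}\,T\,u^\alpha_{ij}\qquad(T\in B(H)).
$$
This is the adjoint action averaged against a quantum trace. Such maps are familiar from work on factoriality and $C^*$-simplicity [VV, AV].

The map $\Phi_\alpha$ is positive, and it is unital because $u^\alpha$ is unitary. It is well known to preserve the Haar state. Indeed, for $x\in M$, (2) and unitarity give
$$
h(\Phi_\alpha(x))=\sum_i\frac{\rho_{\alpha,i}^{-1}}{d_\alpha}\sum_jh\big(u^\alpha_{ij}u^{\alpha*}_{ij}x\big)=h(x).
\tag{5}
$$

**Lemma 4.** *If $d_{\alpha_n}\to\infty$, then $\Phi_{\alpha_n}(e)\to0$ strongly.*

*Proof.* Let $w=(w_{\mu\nu})$ be a finite-dimensional unitary representation, with isotypic projections $P_\gamma$. It is conjugate, by a scalar unitary matrix, to a direct sum of matrices $u^\alpha$. So (3) gives
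$$\langle b_\gamma^*\Omega,w_{\mu\nu}\Omega\rangle=(P_\gamma)_{\mu\nu}/d_\gamma .$$
By Parseval's identity and $\sum_\gamma P_\gamma=1$, each column $\nu$ satisfies
$$
\sum_\mu\|e\,w_{\mu\nu}\Omega\|^2=\sum_\gamma\frac{(P_\gamma)_{\nu\nu}}{d_\gamma^2}\le\max_{\gamma\subseteq w}d_\gamma^{-2}.
$$

Apply this to $w=\alpha\otimes\beta$, whose entries are $u^\alpha_{ij}u^\beta_{kl}$. If $\gamma\subseteq\alpha\otimes\beta$, then $\alpha\subseteq\gamma\otimes\bar\beta$ by Frobenius reciprocity, so $d_\alpha\le d_\gamma d_\beta$. Hence, for $\eta=u^\beta_{kl}\Omega$,
$$
\|\Phi_\alpha(e)\eta\|^2\le\langle\eta,\Phi_\alpha(e)\eta\rangle
=\sum_j\frac{\rho_{\alpha,j}}{d_\alpha}\sum_i\|e\,u^\alpha_{ij}u^\beta_{kl}\Omega\|^2\le\frac{d_\beta^2}{d_\alpha^2}.
$$
The first inequality uses $0\le\Phi_\alpha(e)\le1$. The vectors $\eta$ span a dense subspace and the operators are uniformly bounded, so the lemma follows. ∎

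*Proof of Theorem 3.* Since $\mathbb G$ is not of Kac type, some $\rho_w$ differs from $1$. It has an eigenvalue $\lambda>1$, because $\operatorname{Tr}\rho_w=\operatorname{Tr}\rho_w^{-1}$. Then $\lambda^n$ is an eigenvalue of $\rho_{\alpha_n}$ for some irreducible $\alpha_n\subseteq w^{\otimes n}$. Thus $d_{\alpha_n}\to\infty$.

By quasi-splitness, there is a central projection $z\in M\bar\otimes\mathcal B$ such that the normal extension of $m$ maps $z(M\bar\otimes\mathcal B)$ isomorphically onto $M\vee\mathcal B$. Let $\iota$ be the inverse isomorphism, and put
$$\varphi(T)=\langle\Omega\otimes\Omega,\iota(T)(\Omega\otimes\Omega)\rangle\qquad(T\in M\vee\mathcal B).$$
This positive normal functional is faithful, since $\Omega\otimes\Omega$ is separating for $M\bar\otimes M'$.

Each $\Phi_\alpha$ maps $M\vee\mathcal B$ into itself. Since $\iota(x)=z(x\otimes1)$ for $x\in M$, we have $\iota\circ\Phi_\alpha=(\Phi_\alpha\otimes\mathrm{id})\circ\iota$. So (5) gives
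$$\varphi\circ\Phi_\alpha=\varphi\quad\text{on }M\vee\mathcal B .$$

Now suppose that $\mathscr C'\cap M\subseteq\mathscr C$. Then
$$(M\vee\mathcal B)'=J(M\cap\mathscr C')J\subseteq\mathcal B,$$
so $e\in\mathcal B'\subseteq M\vee\mathcal B$. Since $e\neq0$, Lemma 4 gives
$$0<\varphi(e)=\varphi(\Phi_{\alpha_n}(e))\longrightarrow0,$$
a contradiction. ∎

## 5. Proof of Theorem 1

The ratio $r$ is multiplicative on tensor products. Its value on a direct sum is a weighted average of its values on the summands, with weights proportional to their quantum dimensions. These two facts make it unnecessary to compute any dimensions.

**Lemma 5.** *Let $0<t<1$, and let $\alpha_0,\dots,\alpha_n$ be irreducible, with $\alpha_0$ trivial. Suppose that for each $k<n$ there is a representation $v_k$ with $r(v_k)=t$ such that the irreducible summands of $v_k\otimes\alpha_k$ are among $\alpha_0,\dots,\alpha_{k+1}$. Then $r(\alpha_n)\le t^n$.*

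*Proof.* We show by induction on $k$ that $r(\alpha_{k+1})\le t\,r(\alpha_k)$. Some summand $\alpha_j$ of $v_k\otimes\alpha_k$, with $j\le k+1$, satisfies
$$r(\alpha_j)\le r(v_k\otimes\alpha_k)=t\,r(\alpha_k)<r(\alpha_k).$$
The induction hypothesis gives $r(\alpha_0)\ge\dots\ge r(\alpha_k)$, so $j=k+1$. ∎

In all four cases of Theorem 1, $\mathbb G$ is not of Kac type. By Theorems 2 and 3, it suffices to prove $\sum_\alpha r(\alpha)<\infty$.

**Case (c).** Lemma 5 with $v_k=\alpha_1$ gives $r(\alpha_n)\le r(\alpha_1)^n$, which is summable. This also gives the convergence of $\sum_n r(\alpha_n)^{1/2}$ stated in [KW, Corollary 4.11].

**Cases (a) and (b).** If $\dim D\le3$, then $\mathbb G_{\rm Aut}(D,\psi)$ is a classical permutation group, so in case (b) we have $\dim D\ge4$. By Banica's theorems [B1, B3], the irreducibles are $\alpha_0,\alpha_1,\dots$, with $\alpha_0$ trivial, and for $k\geq1$
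$$
\alpha_1\otimes\alpha_k\cong
\begin{cases}
\alpha_{k-1}\oplus\alpha_{k+1}&\text{in case (a)},\\
\alpha_{k-1}\oplus\alpha_k\oplus\alpha_{k+1}&\text{in case (b)}.
\end{cases}
$$
Every irreducible occurs in a tensor power of $\alpha_1$, so $\rho_{\alpha_1}=1$ would force $\mathbb G$ to be of Kac type. Hence $r(\alpha_1)<1$, and case (c) applies.

**Case (d).** By [B2, Théorème 1], the irreducibles are indexed by the words in the two letters $u,\bar u$, and the empty word is the trivial representation. For a letter $x$ and a word $y$,
$$
x\otimes y\cong
\begin{cases}
xy\oplus y'&\text{if }y=\bar xy',\\
xy&\text{otherwise}.
\end{cases}
$$
Put $t=r(u)=r(\bar u)<1/2$. Given a word $y$ of length $n$, apply Lemma 5 with $\alpha_k$ its suffix of length $k$ and $v_k$ the letter preceding that suffix. This gives $r(y)\le t^n$. There are $2^n$ words of length $n$, so
$$\sum_yr(y)\le\sum_{n\ge0}(2t)^n<\infty .$$
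This completes the proof of Theorem 1. ∎

**Comparison for $U_F^+$.** Write $\dim u=c+c^{-1}$ and $\dim_qu=q+q^{-1}$, with $0<q\le c\le1$. The hypothesis of [KW, Corollary 4.16] is $q<0.0861$ when $\dim u=2$, and $q/c<0.2306\ldots$ when $\dim u\ge3$. In both cases $r(u)<2q/c<1/2$, so part (d) contains that result. When $\dim u=2$, part (d) covers all $q<2-\sqrt3=0.2679\ldots$. By [KW, Remark 4.15], the series $\sum r(\alpha)^{1/2}$ diverges in this case once $q>0.2134$. So the hypothesis of Theorem 2 is strictly weaker than that of [KW, Theorem 2.7].

## 6. A by-product

The same averaging gives a short proof of the Krajczok–Sołtan theorem quoted in the introduction. This is not needed for Theorems 1–3.

**Proposition 6.** *If $M=L^\infty(\mathbb G)$ is infinite-dimensional, it has no minimal projection. In particular, it has no nonzero direct summand $B(K)$.*

*Proof.* Choose distinct irreducibles $\alpha_n$. For every $\theta\in M_*$, the scalar matrices $(\mathrm{id}\otimes\theta)(u^{\alpha_n})$ tend to $0$ in norm. Indeed, their norms are at most $\|\theta\|$. By (1) they eventually vanish when $\theta=h(a\,\cdot)$ with $a\in\operatorname{Pol}\mathbb G$, and these functionals are norm dense in $M_*$.

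Suppose that $p$ is a minimal projection, and fix $y\in M$ and a unit vector $\eta\in pH$. Define $\theta\in M_*$ by $pxyp=\theta(x)p$. Then
$$
\langle y\eta,\Phi_{\alpha_n}(p)\,y\eta\rangle
=\sum_j\frac{\rho_{\alpha_n,j}}{d_{\alpha_n}}\sum_i|\theta(u^{\alpha_n}_{ij})|^2
\le\|(\mathrm{id}\otimes\theta)(u^{\alpha_n})\|^2\longrightarrow0 .
$$
So the positive contractions $\Phi_{\alpha_n}(p)$ tend strongly to $0$ on the closed span of $MpH$. They vanish on its orthogonal complement, which is $M$-invariant and annihilated by $p$. By (5), $0<h(p)=h(\Phi_{\alpha_n}(p))\to0$, a contradiction. ∎

## References

[AV] B. Anderson-Sackaney and R. Vergnioux, *$C^*$-simplicity and boundary actions of discrete quantum groups*, arXiv:2411.05178.

[B1] T. Banica, *Théorie des représentations du groupe quantique compact libre $O(n)$*, C. R. Acad. Sci. Paris Sér. I Math. 322 (1996), 241–244.

[B2] T. Banica, *Le groupe quantique compact libre $U(n)$*, Comm. Math. Phys. 190 (1997), 143–172.

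[B3] T. Banica, *Quantum groups and Fuss–Catalan algebras*, Comm. Math. Phys. 226 (2002), 221–232.

[BM] P. Bikram and K. Mukherjee, *On the commutants of generators of $q$-deformed Araki–Woods von Neumann algebras*, arXiv:2004.10012.

[BDL] D. Buchholz, C. D'Antoni and R. Longo, *Nuclear maps and modular structures I: General properties*, J. Funct. Anal. 88 (1990), 233–250.

[F] F. Fidaleo, *On the split property for inclusions of $W^*$-algebras*, Proc. Amer. Math. Soc. 130 (2002), 121–127.

[FV] A. Freslon and R. Vergnioux, *The radial MASA in free orthogonal quantum groups*, J. Funct. Anal. 271 (2016); arXiv:1601.04204.

[KS] J. Krajczok and P. M. Sołtan, *Examples of compact quantum groups with $L^\infty(\mathbb G)$ a factor*, arXiv:2203.10976.

[KW] J. Krajczok and M. Wasilewski, *On the von Neumann algebra of class functions on a compact quantum group*, J. Funct. Anal. 283 (2022); arXiv:2103.06216.

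[NT] S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Cours Spécialisés 20, Société Mathématique de France, 2013.

[VV] S. Vaes and R. Vergnioux, *The boundary of universal discrete quantum groups, exactness, and factoriality*, Duke Math. J. 140 (2007), 35–84.
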